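\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Patt}{\operatorname{Patt}}
\newcommand{\ForbTM}[1]{\operatorname{CSP}_{\overline{\mathrm{TM}}}(#1)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\tor}[2]{#1\langle #2\rangle}

\title{A Dichotomy for Binary Constraint Satisfaction Problems\\
with Excluded Topological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
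A binary Constraint Satisfaction Problem (CSP) instance can be drawn as a graph
whose points are the values of its variables, with positive edges for compatible
pairs and negative edges for incompatible pairs. Cohen, Cooper, Jeavons and
\v{Z}ivn\'y introduced topological minors for such graphs. They found several
patterns whose exclusion makes the problem tractable, and asked for a
characterisation of all such patterns.

In this paper we give that characterisation. Call a pattern \emph{wall-like} if
its constraint graph is planar with maximum degree at most three, and every part
of degree three has a neighbour whose negative edges to that part share no point
of the part with its other negative edges. Excluding a set of patterns as
topological minors gives a tractable class if one of them is wall-like, and an
NP-complete class otherwise. In particular, positive edges never affect the
complexity. Every tractable case is decided by strong $k$-consistency for some
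fixed $k$, with no restriction on domain size.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Constraint Satisfaction Problem (CSP) we must choose values for a set of
variables so that a list of constraints is met. The problem is NP-complete even
when every constraint is binary, and a long line of research asks which
restrictions make it tractable. For two kinds of restriction the answer is known.
If only the constraint graph is restricted, then bounded treewidth is the dividing
line, assuming $\mathrm{FPT}\neq\mathrm{W[1]}$~\cite{Grohe07}. If only the
relations are restricted, over a fixed finite domain, then the dividing line is
algebraic~\cite{Bulatov,Zhuk}.

Much less is known about \emph{hybrid} restrictions, which involve the graph and
the relations together~\cite{survey}. A natural way to impose one is to forbid a
small configuration of compatible and incompatible values, called a
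\emph{pattern}. When the pattern is forbidden as a sub-pattern, there are
classifications for negative patterns~\cite{pivot} and for patterns on two
constraints~\cite{CE}. There are also results on the patterns for which arc
consistency or singleton arc consistency decides the resulting
class~\cite{CZ,SAC}.

Cohen, Cooper, Jeavons and \v{Z}ivn\'y~\cite{CCJZ} proposed forbidding a pattern
as a \emph{topological minor}, which means forbidding all of its subdivisions.
They classified the patterns that simply encode a graph of maximum degree three,
assuming $\mathrm{FPT}\neq\mathrm{W[1]}$, and the star-like negative patterns.
Using decompositions along separators of size at most two, they also proved
tractability for two further negative patterns and for a family of patterns with
four parts. They set the classification of all patterns as a long-term goal, and
listed three small patterns as open. We know of no later progress on this question.

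Here we classify all patterns, and all sets of patterns
(Theorem~\ref{thm:main}). The tractable patterns are the \emph{wall-like} ones,
which are described by a simple condition on their negative edges. For each of
them a fixed level of local consistency decides the class. Every other pattern is
absent from the standard encoding of planar satisfiability with three occurrences
per variable, and so gives an NP-complete class. The classification contains the
tractability results of~\cite{CCJZ} for ordinary (non-augmented) patterns, and
shows that the three open patterns are tractable.

The main step is a grid theorem for the CSP (Theorem~\ref{thm:pivoted}). If an
instance has no solution but passes a high level of local consistency, then its
constraint graph contains a subdivision of any prescribed planar cubic graph in
which every branch vertex has a value conflicting with two of its three
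neighbours. Large treewidth alone does not give this. We obtain such values from a
minimal unsatisfiable subinstance, and arrange them with tools from the theory of
graph minors. The degree-three configuration that arises is the centre of the
Pivot pattern of~\cite{pivot}. Other borrowed ideas are credited where they are
used.

The paper is organised as follows. Section~\ref{sec:prelim} gives the definitions
and the graph-theoretic results that we quote. Section~\ref{sec:class} states the
classification and Section~\ref{sec:hard} proves its hardness half.
Sections~\ref{sec:critical} and~\ref{sec:claws} supply the two ingredients of the
grid theorem, which is proved in Section~\ref{sec:consistent}. In
Section~\ref{sec:tractable} we deal with positive edges and finish the
classification. Section~\ref{sec:conc} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The CSP}

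An \emph{instance} $I$ has a finite set of variables, a finite domain $D(v)$ for
each variable $v$, and a relation $R_{uv}\subseteq D(u)\times D(v)$ for each pair
of distinct variables, where $R_{vu}$ is the converse of $R_{uv}$. Domains and
relations are listed explicitly. The pairs in $R_{uv}$ are \emph{compatible}. A
\emph{partial solution} assigns pairwise compatible values to some of the
variables, and a \emph{solution} does so to all of them.

A value of $u$ \emph{conflicts with the variable} $v$ if it is incompatible with
some value of $v$. In the \emph{constraint graph} $G_I$, the variables $u$ and $v$
are adjacent when some value of $u$ conflicts with $v$. The instance is
\emph{arc-consistent} if every value is compatible with at least one value of each
other variable.

\begin{definition}
A \emph{$k$-strategy} for $I$ is a non-empty set $\Sigma$ of partial solutions,
each on at most $k$ variables, such that $\Sigma$ is closed under restriction and
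every member on fewer than $k$ variables extends within $\Sigma$ to any further
variable.
\end{definition}

An instance with a solution has a $k$-strategy for every $k$. For fixed $k$,
establishing strong $k$-consistency decides in polynomial time whether a
$k$-strategy exists~\cite{KV}. A class of instances has \emph{bounded width} if,
for some $k$, each of its members with a $k$-strategy has a solution. Such a class
is therefore \emph{tractable}, that is, decidable in polynomial time.

\subsection{Patterns}

The definitions in this subsection are those of~\cite{CCJZ}. A \emph{pattern} $P$
is a finite set of \emph{points}, partitioned into \emph{parts}, with a set of
\emph{positive} edges and a set of \emph{negative} edges. Each edge joins points
in different parts. Two points may be joined by both kinds of edge, or by neither.
The \emph{constraint graph} $G_P$ has the parts as vertices, two parts being
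adjacent if a negative edge joins them. An instance $I$ gives a pattern
$\Patt(I)$ with one part $D(v)$ for each variable, positive edges for the
compatible pairs, and negative edges for the incompatible pairs.

To \emph{subdivide} $P$ at two parts $U,U'$, we insert one new part and replace
every edge $xy$ with $x\in U$ and $y\in U'$. A positive edge becomes two positive
edges $xz,zy$. A negative edge becomes two negative edges $xz',z''y$. The points
$z,z',z''$ lie in the new part and are fresh for each edge.

\begin{definition}
A pattern $P$ \emph{occurs as a topological minor} in $I$ if some pattern obtained
from $P$ by zero or more subdivisions has a map to $\Patt(I)$ that preserves
positive edges, preserves negative edges, and sends two points to the same part
exactly when they lie in the same part. For a set $\mathcal S$ of patterns,
$\ForbTM{\mathcal S}$ is the class of instances in which no member of $\mathcal S$
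occurs as a topological minor.
\end{definition}

The map need not be injective on points. Deleting values from domains cannot
create an occurrence.

It will help to unfold this definition. A \emph{track} is a sequence
$v_0,\dots,v_r$ of distinct variables with $r\geq1$. Let $a\in D(v_0)$ and
$b\in D(v_r)$. The track \emph{supports} $(a,b)$ if there are values
$a_i\in D(v_i)$, with $a_0=a$ and $a_r=b$, such that consecutive values are
compatible. It \emph{opposes} $(a,b)$ if either $r=1$ and $a,b$ are incompatible,
or $r\geq2$, the track is a path of $G_I$, the value $a$ conflicts with $v_1$, and
$b$ conflicts with $v_{r-1}$.

\begin{lemma}\label{lem:tracks}
A pattern $P$ occurs as a topological minor in $I$ if and only if there are
\begin{itemize}[nosep]
\item an injection $\varphi$ from the parts of $P$ to the variables of $I$;
\item a value $f(x)\in D(\varphi(U))$ for each point $x$ of each part $U$;
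\item a track from $\varphi(U)$ to $\varphi(U')$ for each pair of parts $U,U'$
joined by an edge,
\end{itemize}
such that the inner variables of the tracks are all distinct and lie outside the
image of $\varphi$, and the relevant track supports $(f(x),f(y))$ for each
positive edge $xy$ and opposes $(f(x),f(y))$ for each negative edge $xy$.
\end{lemma}
\begin{proof}
Subdividing $r-1$ times between $U$ and $U'$ produces a chain of $r+1$ parts. A
positive edge $xy$ becomes a path of $r$ positive edges along the chain. A
negative edge $xy$ becomes $r$ pairwise disjoint negative edges, one for each link
of the chain, the first containing $x$ and the last containing $y$. Different
edges give different new points, which can therefore be mapped independently.
\end{proof}

\subsection{Graphs}\label{sec:graphs}

We use the standard terminology of~\cite{Diestel}. A graph is \emph{subcubic} if
its degrees are at most three, and \emph{cubic} if they all equal three. We write
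$N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A
\emph{separation} of $G$ is a pair $(X_1,X_2)$ of sets covering $V(G)$ with no
edge between $X_1\setminus X_2$ and $X_2\setminus X_1$; its \emph{order} is
$|X_1\cap X_2|$. A \emph{model} of a graph in $G$ is a family of disjoint
connected \emph{branch sets} witnessing that it is a minor of $G$. The
\emph{adhesion sets} of a tree decomposition are the intersections of adjacent
bags. A \emph{bramble} is a family of connected sets, any two of which meet or are
adjacent; its \emph{order} is the least size of a set meeting all of them.

For $Y\subseteq V(G)$, the graph $\tor GY$ is obtained from $G[Y]$ by making
$N(C)$ a clique for every component $C$ of $G-Y$. If $B$ is connected in $G$, then
$B\cap Y$ is empty or connected in $\tor GY$. For $S\subseteq Y$, the components
of $\tor GY-S$ are the non-empty intersections with $Y$ of the components of $G-S$.

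An \emph{$n$-wall} is a union of $n$ disjoint paths, the \emph{rows}, and $n$
disjoint paths, the \emph{columns}, such that row $i$ and column $j$ intersect in
a non-empty path $X_{ij}$, called a \emph{crossing}. Each row and each column
starts in its first crossing, meets its crossings in order, and ends in its last.
The usual subcubic walls have this form. Rows and columns are both called
\emph{lines}. An interval of rows and an interval of columns determine a
\emph{subwall}, made of their crossings and the segments between them. A
\emph{brick} is the cycle in a subwall with two rows and two columns; it contains
an end of each of the four crossings. If $|S|<n$, then all lines of an $n$-wall
$W$ that avoid $S$ lie in one component of $W-S$.

We rely on five known results. The first combines the duality between treewidth
and brambles~\cite{ST} with the form of the grid theorem that locates the
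wall~\cite{GM10,Reed}.

\begin{theorem}\label{thm:grid}
A graph of treewidth at least $w$ has a bramble of order greater than $w$. For all
$n>\theta$ there is $g>\theta$ such that, if a graph $K$ has a bramble $\mathcal B$
of order at least $g$, then $K$ contains an $n$-wall $W$ with the following
property. For every set $S$ of at most $\theta$ vertices, the lines of $W$ that
avoid $S$ and the members of $\mathcal B$ that avoid $S$ lie in the same component
of $K-S$.
\end{theorem}

A set $\Omega\subseteq V(G)$ is \emph{$\theta$-unbreakable} if every separation
$(X_1,X_2)$ of $G$ of order at most $\theta$ has $|X_1\cap\Omega|\leq\theta$ or
$|X_2\cap\Omega|\leq\theta$.

\begin{theorem}[Cygan et al.~\cite{lean}]\label{thm:unbreakable}
For every $\theta\geq1$, every graph $G$ has a tree decomposition whose adhesion
sets have size at most $\theta$ and whose bags are $\theta$-unbreakable in $G$.
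\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{GM13}]\label{thm:rooted}
There is a non-decreasing function $\kappa$ with the following property. Let
$Z\subseteq V(G)$, and let $G$ have a model of a complete graph with at least
$\kappa(|Z|)$ branch sets. Suppose that no separation $(X_1,X_2)$ of order less
than $|Z|$ has $Z\subseteq X_1$ and a branch set inside $X_2\setminus X_1$. Then
$G$ has a model of $K_{|Z|}$ in which each branch set contains exactly one vertex
of $Z$.
\end{theorem}

The next result is the case of radius one of Grohe's decomposition
theorem~\cite[Theorem~4.2]{Grohe03}, which rests on the structure theorem
of~\cite{GM16}. The \emph{torso} at a node is the graph induced by its bag, with
each incident adhesion set made a clique.

\begin{theorem}[Grohe~\cite{Grohe03}]\label{thm:ltw}
For every $p$ there are $\lambda,\mu$ such that every graph with no $K_p$ minor
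has a tree decomposition with the following properties. Adhesion sets have size at
most $\lambda+\mu+1$. From each torso one can delete at most $\mu$ vertices so
that, in what remains, every minor having a vertex adjacent to all its other
vertices has treewidth at most $\lambda$.
\end{theorem}

Finally, let $z$ be a vertex and $Y$ a set of vertices not containing $z$. A
\emph{$z$--$Y$ separator} is a set $S$, disjoint from $Y\cup\{z\}$, such that the
component $C_S$ of $G-S$ containing $z$ avoids $Y$. We need the bound on the
number of \emph{important} separators.

\begin{theorem}[\cite{Marx,CLL}]\label{thm:important}
There is a family of at most $4^\theta$ $z$--$Y$ separators, each of size at most
$\theta$, such that for every $z$--$Y$ separator $S$ of size at most $\theta$,
some member $S^*$ of the family has $C_S\subseteq C_{S^*}$.
\end{theorem}

\section{Classifying patterns}\label{sec:class}

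\begin{definition}
Let $U$ be a part of a pattern $P$. A neighbour $U'$ of $U$ in $G_P$ is a
\emph{stem} of $U$ if no point of $U$ has negative edges both to $U'$ and to
another part. The pattern is \emph{wall-like} if $G_P$ is planar and subcubic, and
every part of degree three has a stem.
\end{definition}

This definition ignores positive edges, and can be checked in polynomial time. Our
main result is that it marks the boundary of tractability.

\begin{theorem}\label{thm:main}
Let $\mathcal S$ be any set of patterns.
\begin{enumerate}[label=(\alph*),nosep]
\item If some member of $\mathcal S$ is wall-like, then $\ForbTM{\mathcal S}$ has
bounded width, and hence is tractable.
\item Otherwise $\ForbTM{\mathcal S}$ is NP-complete, even when all domains have
size at most three.
\end{enumerate}
\end{theorem}

\begin{example}
Every pattern whose constraint graph has maximum degree at most two is wall-like.
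This covers the patterns $K$ and $L$ shown tractable in~\cite{CCJZ}, which are a
triangle and a path. It also covers the first two patterns left open there: a
triangle of negative edges in which two of the parts are single points, and a path
of four negative edges through five single-point parts. The third open pattern has
constraint graph $K_4$ and pairwise disjoint negative edges, so it is wall-like
too. (That case also follows from the result of~\cite{CCJZ} on subcubic graphs.)
\end{example}

\begin{example}
Take a planar cubic graph of any size. Replace each vertex by a part with two
points, and each edge by a negative edge, so that two edges meet at one point of
each part and the third uses the other point. Then add arbitrary positive edges.
The result is wall-like. The four-part tractable patterns of~\cite{CCJZ} are also
wall-like.
\end{example}

\begin{example}
Suppose that a part has points $x$ and $y$, possibly equal, where $x$ has negative
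edges to $U_1$ and $U_2$, and $y$ has negative edges to $U_2$ and $U_3$, for three
different parts $U_1,U_2,U_3$. Then the pattern is not wall-like.
\end{example}

\section{Intractable classes}\label{sec:hard}

Being wall-like is inherited by topological minors.

\begin{lemma}\label{lem:inherit}
If $\Patt(I)$ is wall-like and $P$ occurs as a topological minor in $I$, then $P$
is wall-like.
\end{lemma}
\begin{proof}
Take $\varphi$, $f$ and tracks as in Lemma~\ref{lem:tracks}. The tracks for the
edges of $G_P$ form a subdivision of $G_P$ in $G_I$, so $G_P$ is planar and
subcubic. Let $U$ have degree three. Its three tracks leave $\varphi(U)$ through
the three neighbours of $\varphi(U)$, one of which is a stem $c$. Let $U'$ be the
part whose track leaves through $c$. If a point $x\in U$ had negative edges to
$U'$ and to another part, then $f(x)$ would conflict with $c$ and with another
variable. Hence $U'$ is a stem of $U$.
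\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Satisfiability is NP-complete for formulas with a planar incidence graph in which
each clause has at most three literals, on distinct variables, each variable
occurs at most three times, and each variable occurring three times occurs with
both signs~\cite{DJPSY}. (Start from planar 3-SAT~\cite{Lichtenstein} and replace
each variable by a cycle of implications between copies of it.)

Given such a formula, build an instance $I$ with a Boolean variable for each
variable of the formula, and a variable for each clause whose values are the
literals of that clause. A literal is incompatible with the Boolean value that
falsifies it, and all other pairs are compatible. Then $I$ has a solution exactly
when the formula is satisfiable, and $G_I$ is the incidence graph.

Every neighbour of a clause is a stem of that clause. For a Boolean variable of
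degree three, the clause containing it with the minority sign is a stem. So
$\Patt(I)$ is wall-like, and $I\in\ForbTM{\mathcal S}$ by Lemma~\ref{lem:inherit}.
\end{proof}

\section{Critical instances}\label{sec:critical}

We now begin the proof of Theorem~\ref{thm:main}(a).

\begin{definition}
A \emph{claw} $(v;a,b,c)$ of a graph consists of a vertex $v$, the \emph{centre},
and three distinct neighbours of $v$, the \emph{leaves}. A claw of $G_I$ is a
\emph{pivot} if some value of $v$ conflicts with at least two of the leaves.

Let $W$ be a wall in a graph $K$. A claw $(v;a,b,c)$ of $K$ is \emph{tied to $W$
in $K$} if, for every set $S\subseteq V(K)\setminus\{v\}$ with $|S|\leq2$, the
graph $K-v-S$ has a path from $\{a,b,c\}$ to a line of $W$ that avoids
$S\cup\{v\}$.
\end{definition}

Let $I$ have non-empty domains. For a subgraph $K$ of $G_I$, let $I[K]$ be the
instance on the same variables that keeps only the constraints on the edges of
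$K$. Call $K$ \emph{critical} if it is a minimal subgraph for which some value of
some variable does not extend to a solution of $I[K]$. If $I$ has no solution,
then $G_I$ has a critical subgraph. A critical subgraph has no isolated vertices.

We show that a wall in a critical subgraph has pivots throughout. The reason is
that a cycle without them can be satisfied independently of the rest of the
instance, like an autarky in satisfiability~\cite{MS}. As
in~\cite[Section~5]{CCJZ}, we first pass to a three-connected torso.

Call a vertex of an $n$-wall \emph{deep} if it is an end of a crossing $X_{ij}$
with $5\leq i,j\leq n-4$.

\begin{lemma}\label{lem:deep}
Let $y$ be a deep vertex of a wall $W$. Let $S$ be a set of at most three vertices
other than $y$, at most two of which lie on the row or column of $y$. Then $W-S$
has a path from $y$ to a line that avoids $S$.
\end{lemma}
\begin{proof}
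Consider the two halves of the row of $y$, and a half of its column that leaves
the crossing at $y$. These three paths share only $y$, so one of them avoids $S$.
That path meets four pairwise disjoint lines, one of which avoids $S$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $n\geq12$, let $K$ be a critical subgraph of $G_I$, and let $W_0$ be a
$(2n+8)$-wall in $K$. Then $K$ is connected, and $W_0$ has an $n$-subwall $W$ in
which every brick contains the centre of a pivot that is tied to $W$ in $K$.
\end{proposition}
\begin{proof}
Fix a variable $x$ and a value $d$ of $x$ that does not extend to a solution of
$I[K]$.

Suppose that $K$ is the union of two edge-disjoint subgraphs $K_1,K_2$, each with
an edge, that share at most one vertex. Name them so that
$x\notin V(K_2)\setminus V(K_1)$. By minimality we can solve $I[K_1]$ with $x=d$,
and then solve $I[K_2]$ with the same value on the shared vertex, if there is one.
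Combining the two gives a solution of $I[K]$ with $x=d$, a contradiction. Hence
$K$ is two-connected.

By Lemma~\ref{lem:deep}, no two deep vertices of $W_0$ are separated in $K$ by at
most two other vertices. Let $R$ be a maximal set with this property that contains
all the deep vertices. If a component of $K-R$ had three neighbours, then it would
contain a vertex with three paths to $R$ sharing only that vertex, and we could
add this vertex to $R$. So every component of $K-R$ has exactly two neighbours.
The graph $K^*=\tor KR$ is three-connected by the choice of $R$.

For an edge $uv$ of $K^*$, let the \emph{piece} $K_{uv}$ consist of the edge $uv$,
if it is in $K$, and all edges incident with components of $K-R$ whose neighbours
are $u$ and $v$. The pieces partition the edges of $K$, and meet only in $R$. A
value of $v$ \emph{uses} $K_{uv}$ if it conflicts with a neighbour of $v$ in
$K_{uv}$. At least one value of $v$ does so, since $K\subseteq G_I$.

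If $x$ lies in a component of $K-R$, let $x^*$ be a neighbour of that component.
Otherwise let $x^*=x$. The lines of $W_0$ numbered $5$ to $2n+4$ contain two
disjoint $n$-subwalls. Let $W$ be one that avoids $x^*$, and let $Q$ be a brick of
$W$. Let $v_1,\dots,v_\ell$ be the vertices of $R$ on $Q$, in cyclic order. Then
$\ell\geq4$, and the pairs $v_iv_{i+1}$ are distinct edges of $K^*$, with indices
taken modulo $\ell$. Write $L_i$ for the piece of $v_iv_{i+1}$. No $L_i$ contains
$x$, because $Q$ avoids $x^*$.

We claim that some value of some $v_i$ uses two pieces. Suppose not. For each $i$
choose a value $p_i$ of $v_i$ that uses $L_i$, and so uses no other piece. By
minimality there is a solution $s_i$ of $I[L_i]$ with $s_i(v_i)=p_i$. There is
also a solution $s$, with $s(x)=d$, of the constraints of $K$ outside $L_1$. Give
$v_i$ the value $p_i$, use $s_i$ on $V(L_i)\setminus R$, and use $s$ elsewhere. We
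check each edge $e$ of $K$.
\begin{itemize}[nosep]
\item If $e$ is incident with some $v_i$ and is not in $L_i$, then it is
satisfied, since $p_i$ does not conflict with its other end.
\item If $e$ is in $L_i$ and is not incident with $v_{i+1}$, then both its ends
take their values from $s_i$.
\item Any remaining edge is outside $L_1$, and both its ends take their values
from $s$.
\end{itemize}
We have a solution of $I[K]$ with $x=d$. This contradiction proves the claim.

So some vertex $v\in R$ on $Q$ has a value that conflicts with a neighbour $a$ in
a piece $K_{vu_1}$ and with a neighbour $b$ in a different piece $K_{vu_2}$. As
$n\geq12$, we can choose a set $T$ of three deep vertices of $W$ whose rows and
columns avoid $v$. Note that $T\subseteq R$. In $K^*-v$ there are two disjoint
paths from $\{u_1,u_2\}$ to $T$, and three disjoint paths from the neighbours of
$v$ to $T$. By the augmentation form of Menger's theorem~\cite{Perfect}, $v$ has a
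neighbour $u_3$ in $K^*$ such that $K^*-v$ has three disjoint paths from
$\{u_1,u_2,u_3\}$ to $T$.

Add the edges $vu_i$ to these paths and replace each edge of $K^*$ by a path
through its piece, starting with $va$ for $vu_1$ and with $vb$ for $vu_2$. We
obtain a pivot $(v;a,b,c)$ of $K$ and three disjoint paths in $K-v$ from its
leaves to $T$. Any set $S\subseteq V(K)\setminus\{v\}$ of at most two vertices
misses one of these paths. Applying Lemma~\ref{lem:deep} to the end of that path
and the set $S\cup\{v\}$ shows that the pivot is tied to $W$.
\end{proof}

\section{Subdivisions with prescribed claws}\label{sec:claws}

This section concerns graphs only. Throughout, $\Omega$ is a $\theta$-unbreakable
set in a graph $G$, with $|\Omega|>3\theta$. A set of vertices is \emph{small} if
it contains at most $\theta$ vertices of $\Omega$.

If $|S|\leq\theta$, then exactly one component of $G-S$ is not small. Two such
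components would contradict unbreakability. If all components were small, we could
add them to $S$ one at a time until the union first ceased to be small. The
components added would contain at most $2\theta$ vertices of $\Omega$, again
contradicting unbreakability. We write $\beta(S)$ for the component that is not
small. If $S\subseteq S'$ and $|S'|\leq\theta$, then $\beta(S')\subseteq\beta(S)$.

\begin{definition}
A wall in $G$ is \emph{central} if, whenever $|S|\leq\theta$, each line avoiding
$S$ lies in $\beta(S)$. For $t\leq\theta$, a model of $K_t$ is \emph{central} if,
whenever $|S|<t$, each branch set avoiding $S$ lies in $\beta(S)$.

An \emph{apex grid of order $h$} is a model of the $h\times h$ grid, with branch
sets $B_{ij}$, together with a further connected set $Z$ that is disjoint from and
adjacent to every $B_{ij}$. It is \emph{central} if, whenever $|S|\leq\theta$, at
most $|S|^2$ of the sets $B_{ij}$ are disjoint from $\beta(S)$.
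\end{definition}

Let $\mathcal F$ be a set of claws of $G$. An \emph{$\mathcal F$-subdivision} of a
cubic graph $H$ is a subgraph of $G$ that is a subdivision of $H$, in which each
branch vertex and its three neighbours form a claw of $\mathcal F$. Our aim is
Theorem~\ref{thm:claws}, which finds either an $\mathcal F$-subdivision or a
bounded set of vertices that destroys every wall of the kind produced in
Proposition~\ref{prop:critical}. There are two cases, depending on whether $G$ has
a large central clique model.

\subsection{Graphs with a central clique model}

\begin{lemma}\label{lem:shield}
For each vertex $z$ there is a set $A_z$ of at most
$c_0(\theta)=\theta\,2^{4\theta+1}$ vertices with the following property. Let $K$
be a connected subgraph of $G-A_z$ that contains a central wall. If
$|S|\leq\theta$ and $z$ lies in a small component $C$ of $G-S$, then $K$ is
disjoint from $C\cup N(C)$.
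\end{lemma}
\begin{proof}
Fix $Y_0\subseteq\Omega$ of size $2\theta+1$. For each
$Y\subseteq Y_0\setminus\{z\}$ of size $\theta+1$, take the family of $z$--$Y$
separators from Theorem~\ref{thm:important}. Let $A_z$ be the union of all these
separators.

Given $C$, the set $C\cup N(C)$ is small by unbreakability, so it avoids one of
the sets $Y$. Thus $N(C)$ is a $z$--$Y$ separator, and $C\subseteq C_{S^*}$ for
some $z$--$Y$ separator $S^*\subseteq A_z$ of size at most $\theta$. The component
$C_{S^*}$ avoids $Y$, so it is small, again by unbreakability. But $K$ is
connected, avoids $S^*$ and contains a central wall, so it lies in $\beta(S^*)$.
Hence $K$ avoids $C_{S^*}\cup S^*$, which contains $C\cup N(C)$.
\end{proof}

We now pack claws greedily and route through the clique model. This is a familiar
method for finding subdivisions; compare~\cite{GroheMarx,Liu}.

\begin{lemma}\label{lem:clique}
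Let $H$ be a cubic graph with $r$ vertices, and let $t=\kappa(3r)+4r\leq\theta$.
Suppose that $G$ has a central model of $K_t$ but no $\mathcal F$-subdivision of
$H$. Then there is a set $A$ of at most $4r+3rc_0(\theta)$ vertices such that no
connected subgraph $K$ of $G-A$ contains a central wall $W$ and a claw of
$\mathcal F$ tied to $W$ in $K$.
\end{lemma}
\begin{proof}
Consider at most $r$ vertex-disjoint claws of $\mathcal F$, with set of centres
$M$ and set of leaves $Z$. Call them \emph{free} if $\beta(S\cup M)$ meets $Z$ for
every $S\subseteq V(G)\setminus M$ with $|S|<|Z|$. The empty family is free.
Choose a free family of largest size $j\leq r$.

Suppose that $j=r$. At least $\kappa(3r)$ branch sets of the clique model avoid
$M$. Let $(X_1,X_2)$ be a separation of $G-M$ of order less than $3r$ with one of
these branch sets inside $X_2\setminus X_1$. By centrality,
$\beta((X_1\cap X_2)\cup M)\subseteq X_2\setminus X_1$, so $Z\not\subseteq X_1$.
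Theorem~\ref{thm:rooted} now gives a clique model in $G-M$ with one branch set for
each leaf. We can therefore join the leaves in pairs, in any way we like, by
disjoint paths in $G-M$. This gives an $\mathcal F$-subdivision of $H$. Hence $j<r$.

Let $A=M\cup Z\cup\bigcup_{z\in Z}A_z$. Suppose that $K$, $W$ and a tied claw
$(v;a,b,c)\in\mathcal F$ exist. This claw is disjoint from the chosen ones, and
adding it destroys freeness. So there is a set $S$, disjoint from $M\cup\{v\}$,
with $|S|\leq|Z|+2$, such that $\beta(S^+)$ avoids $Z\cup\{a,b,c\}$, where
$S^+=S\cup M\cup\{v\}$.

Put $S_1=S\setminus V(K)$, and note that $Z\cap S\subseteq S_1$. Each
$z\in Z\setminus S$ lies in a small component $C$ of $G-S^+$. By
Lemma~\ref{lem:shield}, $N(C)$ avoids $K$, so $N(C)\subseteq S_1\cup M$. Thus $C$
is also a small component of $G-(S_1\cup M)$. It follows that $\beta(S_1\cup M)$
avoids $Z$. By freeness $|S_1|\geq|Z|$, and so $|S\cap V(K)|\leq2$.

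Since the claw is tied, $K-S^+$ has a path from $\{a,b,c\}$ to a line of $W$
avoiding $S^+$. This line lies in $\beta(S^+)$, a contradiction.
\end{proof}

\subsection{Graphs with no central clique model}

The next lemma is a local version of Theorem~\ref{thm:ltw}. Its first step,
cutting off the clique minors that lie on small sides, adapts an argument of Grohe
and Marx~\cite{GroheMarx}. A related reduction to graphs without apex minors is
used in~\cite{KPS}.

\begin{lemma}\label{lem:apex}
For every $t$ there are $h,\mu$ and $\theta_0\geq t$ with the following property.
If $\theta\geq\theta_0$ and $G$ has no central model of $K_t$, then there is a set
$A$ of at most $\mu$ vertices such that no central apex grid of order $h$ avoids $A$.
\end{lemma}
\begin{proof}
Let $p=\kappa(t)+t$, and take $\lambda,\mu$ from Theorem~\ref{thm:ltw}. Put
$q=\max(t,\lambda+\mu+1)$, $\theta_0=2q$ and $h=q^2+q+1$.

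\emph{Step 1: removing clique minors.} Call $Y\subseteq V(G)$ \emph{admissible} if
every component of $G-Y$ is small and has fewer than $t$ neighbours, and $G$ has a
model $(M_y)_{y\in Y}$ of $\tor GY$ with $y\in M_y$ for all $y$. The set $V(G)$ is
admissible. Let $Y$ be a minimal admissible set. We show that $\tor GY$ has no
$K_p$ minor.

Suppose that $B_1,\dots,B_p$ is a clique model in $\tor GY$. The sets
$\bigcup_{y\in B_i}M_y$ form a clique model in $G$, and the first $t$ of them are
not central. So there is a set $S$ with $|S|<t$ such that one of them, say the
first, lies in a small component $C_0$ of $G-S$. Let
$S'=\{y\in Y: M_y\cap S\neq\emptyset\}$, so that $|S'|<t$. Let $C$ be the
component of $\tor GY-S'$ containing $B_1$, and let $C^+$ be the component of
$G-S'$ with $C^+\cap Y=C$. The set $\bigcup_{y\in C}M_y$ is connected and avoids
$S$, so $C\subseteq C_0$.

We claim that $C^+$ is small. If not, it contains $\beta(S\cup S')$. This set lies
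in $\beta(S)$, so it avoids $C$, and hence avoids $Y$. It then lies in a component
of $G-Y$, which is impossible because those components are small.

Now choose $S'\subseteq Y$ afresh, of minimum size such that some $B_i$ lies in a
small component $C^+$ of $G-S'$, and put $C=C^+\cap Y$. Then $|S'|<t$ and
$N(C^+)=S'$. All the sets $B_i$ avoiding $S'$ lie in $C$, and there are at least
$\kappa(t)$ of them. Let $J$ be the subgraph of $\tor GY$ induced by $C\cup S'$.
Suppose that $J$ has a separation $(X_1,X_2)$ of order less than $|S'|$ with
$S'\subseteq X_1$ and some $B_i\subseteq X_2\setminus X_1$. The component of
$G-(X_1\cap X_2)$ containing $B_i$ meets $Y$ only within $X_2\setminus X_1$. It
therefore avoids $S'$, lies in $C^+$, and is small. This contradicts the choice of
$S'$.

By Theorem~\ref{thm:rooted}, $J$ has a clique model with one branch set containing
each vertex of $S'$. Put $Y'=Y\setminus C$. The components of $G-Y'$ are $C^+$ and
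some components of $G-Y$. So $\tor G{Y'}$ is contained in the union of
$\tor GY-C$ and a clique on $S'$. Composing the models shows that $Y'$ is
admissible, contradicting the minimality of $Y$.

\emph{Step 2: choosing a bag.} Apply Theorem~\ref{thm:ltw} to $\tor GY$. For each
component $C$ of $G-Y$, attach a leaf with bag $C\cup N(C)$ to a node whose bag
contains the clique $N(C)$. This gives a tree decomposition of $G$ with adhesion
sets of size at most $q$. Direct each tree edge, with adhesion set $S$, towards
the side containing $\beta(S)$. There is a sink, and it is not one of the new
leaves. Let $Y_0$ be its bag. Every component of $G-Y_0$ is small and has at most
$q$ neighbours, and $\tor G{Y_0}$ is a subgraph of the original torso at this
node. Let $A\subseteq Y_0$ be the set deleted from this torso in
Theorem~\ref{thm:ltw}.

\emph{Step 3: excluding apex grids.} Suppose that a central apex grid of order $h$
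avoids $A$. Let $\Gamma$ be the graph on its $h^2+1$ sets, with two sets adjacent
when an edge of $G$ joins them. It has treewidth at least $h$.

For each component $C$ of $G-Y_0$, at most $q^2$ of the sets $B_{ij}$ lie inside
$C$, by centrality, and at most $q$ sets meet $N(C)$. Any set adjacent to a set
inside $C$ either lies inside $C$ or meets $N(C)$. Since $h^2>q^2+q$, the set $Z$
cannot lie inside $C$. Hence $Z$ meets $Y_0$.

Take the non-empty intersections of the sets with $Y_0$, and let $\Gamma_0$ be
their adjacency graph in $\tor G{Y_0}$. This is a minor of $\tor G{Y_0}-A$. It
contains every edge of $\Gamma$ between sets that meet $Y_0$, so $Z$ is adjacent
to all its other vertices. Thus $\Gamma_0$ has treewidth at most $\lambda$. For
each $C$, the sets meeting $N(C)$ form a clique of $\Gamma_0$. We may therefore
attach a bag holding these sets and the sets inside $C$. This gives a tree
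decomposition of $\Gamma$ of width at most $\max(\lambda,q^2+q)<h$, a contradiction.
\end{proof}

Without apex grids, the paths leaving a claw cannot stray far at once, and
different regions of a wall can be handled independently. The argument is in the
spirit of the flat wall theorem~\cite{GM13,KTW}, but does not use it.

\begin{lemma}\label{lem:boxes}
For every planar cubic graph $H$ and every $h\geq2$, the following holds for all
sufficiently large $n$, independently of $G$ and $\theta$. Suppose that no central
apex grid of order $h$ avoids $A$. Let $K$ be a subgraph of $G-A$ containing a
central $n$-wall $W$, in which every brick contains the centre of a claw of
$\mathcal F$ tied to $W$ in $K$. Then $G$ has an $\mathcal F$-subdivision of $H$.
\end{lemma}
\begin{proof}
Put $\ell=10h^2+3$ and $m=(h+1)\ell$. Draw $H$ in the plane with its vertices as
small squares and the three edges at each vertex leaving the bottom of its square.
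Approximating this drawing on a fine grid shows that, for large $n$, the wall $W$
contains the following.
\begin{itemize}[nosep]
\item Pairwise disjoint $m$-subwalls $W_u$, for $u\in V(H)$, that avoid the first
three and last three rows and columns of $W$.
\item Pairwise disjoint paths, called \emph{routes}, one for each edge $uu'$ of
$H$, joining $W_u$ to $W_{u'}$ and otherwise avoiding all these subwalls. The
three routes at $u$ end at the bottom ends of the first three columns of $W_u$.
\end{itemize}
Note that $W-V(W_u)$ is connected. Call a vertex of $W_u$ \emph{trapped} if every
path in $G-A$ from it to $W-V(W_u)$ meets at least $11$ lines of $W_u$.

\emph{Step 1: a brick of trapped vertices.} Fix $u$ and number lines within $W_u$.
For $1\leq i,j\leq h$, let $Q_{ij}$ be the brick on rows $i\ell,i\ell+1$ and
columns $j\ell,j\ell+1$. We claim that some $Q_{ij}$ consists of trapped vertices.

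Otherwise each $Q_{ij}$ is joined to $W-V(W_u)$ by a path $L_{ij}$ of $G-A$
meeting at most $10$ lines of $W_u$. Together these paths meet at most $10h^2$
lines. So for each $1\leq i\leq h+1$ we can choose a row $\rho_i$ and a column
$\chi_i$, numbered strictly between $(i-1)\ell+1$ and $i\ell$, that avoid all of
them. For $1\leq i,j\leq h$, let $B_{ij}$ consist of the crossing of $\rho_i$ and
$\chi_j$, the open segment of $\rho_i$ from there to $\chi_{j+1}$, and the open
segment of $\chi_j$ from there to $\rho_{i+1}$. These sets form a model of the
$h\times h$ grid.

Let $Z$ be the union of $W-V(W_u)$, the paths $L_{ij}$, the bricks $Q_{ij}$, and,
for each $i,j$, the segment of row $i\ell$ from $Q_{ij}$ back to $\chi_j$,
excluding the crossing with $\chi_j$. Then $Z$ is connected, disjoint from every
$B_{ij}$, and adjacent to every $B_{ij}$. If $|S|\leq\theta$ and $B_{ij}$ is
disjoint from $\beta(S)$, then $S$ meets both lines of $W$ through the crossing of
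$\rho_i$ and $\chi_j$, because $W$ is central. This happens for at most $|S|^2$
pairs $(i,j)$. We have found a central apex grid avoiding $A$, which proves the claim.

Hence there is a claw $(v_u;a_u,b_u,c_u)\in\mathcal F$, tied to $W$ in $K$, whose
centre is a trapped vertex of $W_u$ outside its first three columns.

\emph{Step 2: short legs.} Any two vertices miss one of the first three rows of
$W$. Since the claw is tied, Menger's theorem gives three disjoint paths in
$K-v_u$ from its leaves to $W-V(W_u)$. As $v_u$ is trapped and lies on at most two
lines, each of these paths meets at least $9$ lines of $W_u$. Stop each path as
soon as it has met at least $7$ lines of $W_u$, and call the results the
\emph{legs} at $u$.

A leg together with $v_u$ meets at most $10$ lines of $W_u$, so it avoids
$W-V(W_u)$. If a leg at $u$ met a leg at $u'\neq u$, then the two legs would give
a path from $v_u$ to $v_{u'}$. The second leg and $v_{u'}$ avoid $W_u$, so this
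path would meet at most $10$ lines of $W_u$, which is impossible. Let $J_u$ be the
union of $W_u$ and the legs at $u$. We have shown that the graphs $J_u$ are
pairwise disjoint, and that they meet the routes only at the ends of the routes.

\emph{Step 3: joining leaves to routes.} Let $S$ be a set of at most two vertices
of $J_u-v_u$. Some leg avoids $S$. The set $S\cup\{v_u\}$ meets at most six lines
of $W_u$, so this leg meets a line that avoids $S\cup\{v_u\}$. One of the first
three columns of $W_u$ also avoids $S\cup\{v_u\}$. Thus $S$ does not separate the
leaves from the ends of the three routes in $J_u-v_u$. By Menger's theorem,
$J_u-v_u$ has three disjoint paths from the leaves to these ends. The claws, these
paths and the routes form an $\mathcal F$-subdivision of $H$.
\end{proof}

\begin{theorem}\label{thm:claws}
For every planar cubic graph $H$ there are $\theta$, $c$ and
$n>\max(\theta,11)$ with the following property. Let $\Omega$ be a
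$\theta$-unbreakable set of more than $3\theta$ vertices in a graph $G$, and let
$\mathcal F$ be a set of claws such that $G$ has no $\mathcal F$-subdivision of
$H$. Then there is a set $A$ of at most $c$ vertices such that no connected
subgraph $K$ of $G-A$ contains a central $n$-wall $W$ in which every brick
contains the centre of a claw of $\mathcal F$ tied to $W$ in $K$.
\end{theorem}
\begin{proof}
Take $t$ from Lemma~\ref{lem:clique}, then $h$, $\mu$ and $\theta=\theta_0$ from
Lemma~\ref{lem:apex}, and then $n$ large enough for Lemma~\ref{lem:boxes}. If $G$
has a central model of $K_t$, use Lemma~\ref{lem:clique}. Otherwise use
Lemmas~\ref{lem:apex} and~\ref{lem:boxes}.
\end{proof}

\section{Locally consistent instances with no solution}\label{sec:consistent}

We can now prove the grid theorem described in the introduction. The idea is to
find a bag at which the strategy fails, fix the values of the variables in the set
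$A$, and only then pass to a critical subgraph.

\begin{theorem}\label{thm:pivoted}
For every planar cubic graph $H$ there is $k$ with the following property. If an
instance $I$ has a $k$-strategy but no solution, then $G_I$ contains a subdivision
of $H$ in which each branch vertex and its three neighbours form a pivot.
\end{theorem}
\begin{proof}
Take $\theta,c,n$ from Theorem~\ref{thm:claws}, and take $g$ from
Theorem~\ref{thm:grid} for $2n+8$ and $\theta$. Put $w=\theta g$, so that
$w\geq\theta^2+\theta$, and put $k=(c+3)\theta+w$. Let $\Sigma$ be a $k$-strategy
for $I$, let $G=G_I$, and let $\mathcal F$ be the set of pivots. Suppose that $I$
has no solution and that $G$ has no $\mathcal F$-subdivision of $H$.

\emph{Step 1: locating the failure.} Root the tree decomposition of $G$ given by
Theorem~\ref{thm:unbreakable}. For a node $y$, let $V_y$ be the union of the bags
at and below $y$. Let $\sigma(y)$ be the adhesion set between $y$ and its parent,
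or the empty set at the root. Choose a node $\tau$, as far from the root as
possible, such that some $\alpha\in\Sigma$ with domain $\sigma(\tau)$ does not
extend to a partial solution on $V_\tau$. The root has this property, so $\tau$
exists. Let $\Omega$ be its bag.

For each child $y$ of $\tau$ and each $\delta\in\Sigma$ with domain $\sigma(y)$,
fix a partial solution $s_{y,\delta}$ on $V_y$ extending $\delta$. For
$v\in\Omega$ put $\base(v)=\{v\}$. Every other $v\in V_\tau$ lies in $V_y$ for
exactly one child $y$, and we put $\base(v)=\sigma(y)$. For $\gamma\in\Sigma$ and
$v\in V_\tau$ with $\base(v)\subseteq\dom\gamma$, define
\[
\hat\gamma(v)=
\begin{cases}
\gamma(v)&\text{if }v\in\Omega,\\
s_{y,\gamma|\sigma(y)}(v)&\text{if }v\in V_y\setminus\Omega\text{ for a child }y.
\end{cases}
\]
Each edge of $G[V_\tau]$ lies within $\Omega$ or within $V_y$ for a child $y$, so
$\hat\gamma$ is a partial solution. If $|\Omega|\leq3\theta$, we could extend
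$\alpha$ to some $\gamma\in\Sigma$ on $\Omega$, and $\hat\gamma$ would extend
$\alpha$ to $V_\tau$. Hence $|\Omega|>3\theta$. Let $A$ be the set given by
Theorem~\ref{thm:claws}.

\emph{Step 2: fixing $A$.} Extend $\alpha$ to a member $\alpha'$ of $\Sigma$ whose
domain is the union of $\sigma(\tau)$ and the sets $\base(v)$ for
$v\in A\cap V_\tau$. This domain has size at most $(c+1)\theta$. Let $I'$ be the
instance induced by $I$ on $V_\tau$, with domains reduced to
\[
D'(v)=\{\hat\gamma(v):\gamma\in\Sigma,\ \alpha'\subseteq\gamma,\
\base(v)\subseteq\dom\gamma\}.
\]
The value $\hat\gamma(v)$ depends only on the restriction of $\gamma$ to
$\base(v)$. Since $k\geq(c+3)\theta$, the domains of $I'$ are non-empty and $I'$
is arc-consistent. Each variable in $\sigma(\tau)$ has only the value given by
$\alpha$, so $I'$ has no solution. Each variable in $A\cap V_\tau$ also has a
single value, so by arc consistency it is isolated in $G_{I'}$.

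Let $K$ be a critical subgraph of $G_{I'}$. Then $K\subseteq G-A$. Choose $x$ and
a value $d\in D'(x)$ that does not extend to a solution of $I'[K]$; necessarily
$x\in V(K)$. Write $d=\hat\gamma_0(x)$, where $\gamma_0\in\Sigma$ extends
$\alpha'$ and has domain $\dom\alpha'\cup\base(x)$, of size at most $(c+2)\theta$.

\emph{Step 3: large treewidth.} Let $K^\circ=\tor K{\Omega\cap V(K)}$. Each
component $C$ of $K-\Omega$ lies in $V_y\setminus\Omega$ for one child $y$, and
has $N_K(C)\subseteq\sigma(y)$.

Suppose that $K^\circ$ has a tree decomposition with bags of size at most $w$. We
play the strategy down this tree in the usual way~\cite{DKV}, keeping $\gamma_0$
throughout. On moving to a new bag, restrict the current assignment to
$\dom\gamma_0$ and the variables shared with that bag, and extend it to the whole
bag. This gives an assignment $s$ on $V(K^\circ)$ whose restriction to any bag,
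together with $\gamma_0$, belongs to $\Sigma$.

For each component $C$ of $K-\Omega$, the clique $N_K(C)$ lies in a bag. So some
$\gamma_C\in\Sigma$ extends both $\gamma_0$ and the restriction of $s$ to
$N_K(C)$, and is defined on the relevant set $\sigma(y)$. Extend $s$ to $C$ using
$\hat\gamma_C$. All the values assigned lie in the domains $D'$, all constraints
of $K$ are satisfied, and $x$ receives $d$. This is a contradiction. Hence
$K^\circ$ has treewidth at least $w$, and so has a bramble $\mathcal B$ of order
greater than $w$.

\emph{Step 4: a central wall.} For $B\in\mathcal B$, let $B^+$ be the union of $B$
and the components of $K-\Omega$ adjacent to it in $K$. The sets $B^+$ form a
bramble of $K$. For $S\subseteq V(G)$, let $S^\circ$ be the union of $S\cap\Omega$
and the sets $N_K(C)$ for the components $C$ of $K-\Omega$ that meet $S$. Then
$|S^\circ|\leq\theta|S|$, and if $S$ meets $B^+$ then $S^\circ$ meets $B$. So the
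new bramble has order greater than $g$.

Let $|S|\leq\theta$, and let $C_0$ be the component of $G-S$ containing the sets
$B^+$ that avoid $S$. Then $(C_0\cap\Omega)\cup S^\circ$ meets every member of
$\mathcal B$. Hence $|C_0\cap\Omega|>w-\theta^2\geq\theta$, and $C_0=\beta(S)$. By
Theorem~\ref{thm:grid}, $K$ contains a central $(2n+8)$-wall $W_0$.

Apply Proposition~\ref{prop:critical} to $I'$, $K$ and $W_0$. It shows that $K$ is
connected and gives an $n$-subwall $W$ with a tied pivot centred on every brick.
Pivots of $I'$ are pivots of $I$. The wall $W$ is central, because each of its
lines meets $n>\theta$ pairwise disjoint lines of $W_0$. This contradicts the
choice of $A$.
\end{proof}

\section{Tractable classes}\label{sec:tractable}

Two matters remain. The pivots in Theorem~\ref{thm:pivoted} may face the wrong
way, and we have not yet realised any positive edges. The following lemma gives us
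the freedom needed for both.

\begin{lemma}\label{lem:ramsey}
Let $H$ be a planar subcubic graph, and let $T$ be its set of vertices of degree
three. There is a planar cubic graph $H^*$ with the following property. Let $F$ be
a subdivision of $H^*$ whose branch vertices are coloured with two colours. Then
there is an injection $\varphi$ from $T$ into one colour class such that, for any
choice of edges $e_u$ of $H$ at $u$ and $e'_u$ of $F$ at $\varphi(u)$, for
$u\in T$, the graph $F$ contains a subdivision of $H$ in which each $u\in T$ is
represented by $\varphi(u)$ and the path representing $e_u$ leaves $\varphi(u)$
along $e'_u$.
\end{lemma}
\begin{proof}
Surround each $u\in T$ by two concentric hexagons $x_1y_1x_2y_2x_3y_3$ and
$x'_1y'_1x'_2y'_2x'_3y'_3$. Add the edges $ux_i$ and $y_ix'_i$, and move the ends
of the three old edges at $u$ to $y'_1,y'_2,y'_3$, in their cyclic order. The
resulting graph $H_1$ is planar and subcubic. Three paths leaving $u$ can cross
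each hexagon by either of its perfect matchings, which shifts them cyclically by
zero or one place. So any edge at $u$ can be routed to any of the old edges. It
therefore suffices to find a subdivision of $H_1$ in $F$ whose vertices of degree
three have one colour.

Every planar graph is a minor of a three-connected planar cubic graph: extend it
to a triangulation and replace each vertex by a cycle. A subcubic minor is also a
topological minor~\cite{Diestel}. Applying this to $H_1$ plus an isolated vertex,
we get a three-connected planar cubic graph $H_2$ with a vertex $z$ such that
$H_2-z$ contains a subdivision of $H_1$. Form $H^*$ by replacing each vertex of
$H_2$ with a copy of $H_2-z$, attaching its three edges to the three neighbours of
$z$. This graph is planar and cubic.

If all vertices of some copy have the first colour, we are done. Otherwise choose
a vertex of the second colour in each copy. Since $H_2$ is three-connected, the
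chosen vertex has three paths within its copy, sharing only that vertex, to the
three edges leaving the copy. This gives a subdivision of $H_2$, and hence of
$H_1$, whose vertices of degree three all have the second colour.
\end{proof}

\begin{construction}\label{con:H}
Given a wall-like pattern $P$, build a graph $H$ from $G_P$ as follows. Replace
each edge $UU'$ by a path $U,m,m',U'$. For each non-adjacent pair of parts, add
two isolated vertices $m,m'$. In both cases call $m$ and $m'$ the \emph{mixers} of
the pair. Finally, attach pendant edges until every part and every mixer has
degree three. The graph $H$ is planar and subcubic.

Specify an edge at each part and each mixer. If a part $U$ has degree three in
$G_P$, let $e_U$ be the edge leading towards a chosen stem of $U$. Otherwise let
$e_U$ be a pendant edge. On a path $U,m,m',U'$, let $e_m=mU$ and $e_{m'}=m'U'$. At
the other mixers choose any edge.
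\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $P\in\mathcal S$ be wall-like. Take $H$ from Construction~\ref{con:H} and
$H^*$ from Lemma~\ref{lem:ramsey}. Let $k$ be at least $|V(H^*)|$ and at least the
number given by Theorem~\ref{thm:pivoted} for $H^*$. Suppose that $I$ has a
$k$-strategy $\Sigma$ but no solution. We show that $P$ occurs as a topological
minor in $I$.

Delete all values that appear in no member of $\Sigma$. This leaves $\Sigma$
unchanged and makes $I$ arc-consistent, and it suffices to find $P$ in the reduced
instance. By Theorem~\ref{thm:pivoted}, $G_I$ contains a subdivision $F$ of $H^*$
with a pivot at each branch vertex. Choose $s\in\Sigma$ defined on all the branch
vertices. We will use the following observation.
\begin{equation}\label{eq:walk}
\text{Any track between branch vertices $v$ and $v'$ supports $(s(v),s(v'))$.}
\end{equation}
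Indeed, we can keep the value $s(v')$ and move along the track from $v$ using the
strategy, holding at most three variables at a time.

Colour a branch vertex $v$ \emph{full} if $s(v)$ conflicts with all three
neighbours of $v$ in $F$, and \emph{loose} otherwise. Let $\varphi$ be given by
Lemma~\ref{lem:ramsey}. In each case we verify the conditions of
Lemma~\ref{lem:tracks}.

\emph{Case 1: the image of $\varphi$ is full.} Choose the edges $e'_u$ arbitrarily
and take the resulting subdivision of $H$. Map every point of a part $U$ to
$s(\varphi(U))$. For parts adjacent in $G_P$, use the path of the subdivision
through their mixers as the track. It has length at least three and its ends are
full, so it opposes the required pair. For non-adjacent parts use the track
$\varphi(U),\varphi(U')$. By~\eqref{eq:walk}, every track supports the required pair.

\emph{Case 2: the image of $\varphi$ is loose.} For each mixer $m$, choose a
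neighbour $\nu(m)$ of $\varphi(m)$ in $F$ with which $s(\varphi(m))$ does not
conflict, and let $e'_m$ be the edge to $\nu(m)$. For each part $U$, choose a
value $p_U$ of $\varphi(U)$ that conflicts with two of its neighbours in $F$. Let
$e'_U$ be the edge to the third neighbour, and let $q_U$ be a value that conflicts
with that neighbour. Take the resulting subdivision of $H$.

Map a point of $U$ to $q_U$ if $U$ has degree three in $G_P$ and the point has a
negative edge to the chosen stem. Map all other points of $U$ to $p_U$. For parts
adjacent in $G_P$, use the path through their mixers as the track. A point mapped
to $q_U$ has negative edges only to the stem, whose track starts with $e'_U$. A
point mapped to $p_U$ has negative edges only to parts whose tracks start with the
other two edges at $\varphi(U)$. So every negative edge is opposed.

For non-adjacent parts $U,U'$ with mixers $m,m'$, use the track
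\[
\varphi(U),\ \nu(m),\ \varphi(m),\ \varphi(m'),\ \nu(m'),\ \varphi(U').
\]
Its inner variables lie in the two components of the subdivision that contain
these mixers, so they are used nowhere else.

Every track now has the form
\[
\varphi(U),\dots,\nu(m),\varphi(m),\dots,\varphi(m'),\nu(m'),\dots,\varphi(U'),
\]
where possibly $\nu(m)=\varphi(U)$ or $\nu(m')=\varphi(U')$. Such a track supports
\emph{every} pair of values. By arc consistency, any value of $\varphi(U)$ can be
continued along the track as far as $\nu(m)$, and the value reached is compatible
with $s(\varphi(m))$. The same holds from the other end, and~\eqref{eq:walk} fills
in the middle. Thus every positive edge is supported.
\end{proof}

Cohen et al.~\cite{CCJZ} exhibit two patterns $P$ for which membership of
$\ForbTM{\{P\}}$ is coNP-complete to decide. Both are wall-like. Our final result
shows that a solver does not need to test membership first.

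\begin{corollary}
For every wall-like pattern $P$ there is a polynomial-time algorithm that, given
an arbitrary instance, either finds a solution, or correctly reports that there is
none, or correctly reports that $P$ occurs as a topological minor.
\end{corollary}
\begin{proof}
Take $k\geq2$ as in the preceding proof. If there is no $k$-strategy, then there
is no solution. Otherwise consider the variables in turn, reducing each domain to
a single value for which a $k$-strategy still exists. If this succeeds for every
variable, we have a solution. If it fails, then the current instance has a
$k$-strategy but no solution. So $P$ occurs in that instance, and hence in the
original one.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

We have determined the complexity of every class of binary CSP instances defined
by excluding patterns as topological minors. Unless $\mathrm P=\mathrm{NP}$, such
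a class is tractable exactly when one of the excluded patterns is wall-like. Thus
excluding several patterns gives a tractable class only if excluding one of them
already does, and positive edges have no effect on tractability. Local consistency
is the only algorithm needed.

The level of consistency given by our proof is very large, since it depends on the
grid theorem and the structure theorem for excluded minors. It would be useful to
know the true level for small patterns, and whether a level polynomial in the size
of the pattern always suffices.

Two other directions from~\cite{CCJZ} remain open. One is to determine which
patterns can be detected as topological minors in polynomial time. The other is to
classify augmented patterns, such as those in which some points are required to be
distinct. Our proof may map all the points of a part to a single value, so that
case will need a further idea.

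\begin{thebibliography}{99}\small
\bibitem{Bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In
\emph{FOCS}, 2017.
\bibitem{SAC} C.~Carbonnel, D.~A. Cohen, M.~C. Cooper and S.~\v{Z}ivn\'y. On
singleton arc consistency for CSPs defined by monotone patterns.
\emph{Algorithmica} 81, 2019.
\bibitem{CLL} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for
the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.
\bibitem{pivot} D.~A. Cohen, M.~C. Cooper, P.~Creed, D.~Marx and A.~Z. Salamon.
The tractability of CSP classes defined by forbidden patterns. \emph{J. Artif.
Intell. Res.} 45, 2012.
\bibitem{CCJZ} D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons and S.~\v{Z}ivn\'y. Binary
constraint satisfaction problems defined by excluded topological minors.
\emph{Inform. Comput.} 264, 2019. We refer to the version arXiv:1608.05358.
\bibitem{CE} M.~C. Cooper and G.~Escamocher. Characterising the complexity of
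constraint satisfaction problems defined by 2-constraint forbidden patterns.
\emph{Discrete Appl. Math.} 184, 2015.
\bibitem{survey} M.~C. Cooper and S.~\v{Z}ivn\'y. Hybrid tractable classes of
constraint problems. In \emph{The Constraint Satisfaction Problem: Complexity and
Approximability}, Dagstuhl Follow-Ups 7, 2017.
\bibitem{CZ} M.~C. Cooper and S.~\v{Z}ivn\'y. The power of arc consistency for
CSPs defined by partially-ordered forbidden patterns. \emph{Log. Methods Comput.
Sci.} 13(4), 2017.
\bibitem{lean} M.~Cygan, P.~Komosa, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk,
S.~Saurabh and M.~Wahlstr\"om. Randomized contractions meet lean decompositions.
\emph{ACM Trans. Algorithms} 17, 2021. arXiv:1810.06864.
\bibitem{DJPSY} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and
M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{DKV} V.~Dalmau, P.~G. Kolaitis and M.~Y. Vardi. Constraint satisfaction,
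bounded treewidth, and finite-variable logics. In \emph{CP}, 2002.
\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{Grohe03} M.~Grohe. Local tree-width, excluded minors, and approximation
algorithms. \emph{Combinatorica} 23, 2003. Numbering as in arXiv:math/0001128.
\bibitem{Grohe07} M.~Grohe. The complexity of homomorphism and constraint
satisfaction problems seen from the other side. \emph{J. ACM} 54, 2007.
\bibitem{GroheMarx} M.~Grohe and D.~Marx. Structure theorem and isomorphism test
for graphs with excluded topological subgraphs. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{KTW} K.~Kawarabayashi, R.~Thomas and P.~Wollan. A new proof of the flat
wall theorem. \emph{J. Combin. Theory Ser. B} 129, 2018.
\bibitem{KV} P.~G. Kolaitis and M.~Y. Vardi. A game-theoretic approach to
constraint satisfaction. In \emph{AAAI}, 2000.
\bibitem{KPS} T.~Korhonen, M.~Pilipczuk and G.~Stamoulis. Minor containment and
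disjoint paths in almost-linear time. In \emph{FOCS}, 2024.
\bibitem{Lichtenstein} D.~Lichtenstein. Planar formulae and their uses.
\emph{SIAM J. Comput.} 11, 1982.
\bibitem{Liu} C.-H. Liu. Packing topological minors half-integrally.
arXiv:1707.07221.
\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret.
Comput. Sci.} 351, 2006.
\bibitem{MS} B.~Monien and E.~Speckenmeyer. Solving satisfiability in less than
$2^n$ steps. \emph{Discrete Appl. Math.} 10, 1985.
\bibitem{Perfect} H.~Perfect. Applications of Menger's graph theorem. \emph{J.
Math. Anal. Appl.} 22, 1968.
\bibitem{Reed} B.~A. Reed. Tree width and tangles: a new connectivity measure and
some applications. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1997.
\bibitem{GM10} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to
tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
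\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint
paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
\bibitem{GM16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a
non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem
for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.
\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\end{thebibliography}

\end{document}
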